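# A short proof of the cell-probe lower bounds for online convolution and multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clifford and Jalsenius proved that online convolution and online integer multiplication, on $n$ digits of $\delta$ bits, need $\Omega(\frac{\delta}{w}n\log n)$ probes to $w$-bit cells. We give one short, self-contained proof for both problems, covering both their explicit multipliers and their random ones. It consists of a telescoping sum, a pigeonhole argument and a congruence. It uses no entropy, no tree of time intervals and no outside results.

## 1. The theorem

**The two problems.** Fix an integer $q\ge2$ and put $\delta=\log_2q$. We work in one of two rings, each with a base $b$:

- the integers, with $b=q$;
- the polynomials $(\mathbb Z/q\mathbb Z)[\xi]$, with $b=\xi$.

Let $X=\sum_{t<n}x_tb^t$ and $Y=\sum_{t<n}y_tb^t$ have digits in $\{0,\dots,q-1\}$. The multiplier $Y$ is known in advance. At step $t=0,\dots,n-1$ the algorithm receives $x_t$ and must output digit $t$ of $XY$.

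Over the integers this is *online multiplication*. Over the polynomials it is *online convolution*: digit $t$ of $XY$ is the inner product modulo $q$ of $(y_{n-1},\dots,y_0)$ with the last $n$ symbols of the stream, padded initially with zeros.

The *sparse multiplier* is
$$K=\sum_{2^j<n}\xi^{2^j}\quad\text{for convolution},\qquad K=\sum_{2^j<\delta n}2^{2^j}\quad\text{for multiplication with $\delta$ an integer},$$
where $j$ ranges over nonnegative integers. These are the instances $K_n$ and $K_{q,n}$ of [CJ11].

**The model.** As in [CJ11], memory consists of $w$-bit cells, and an address fits in a cell. Computation is free, but nothing outside the memory is remembered between steps. The algorithm and its initial memory may depend arbitrarily on $n,q,w,Y$, and we tell it the step number for free. It may be randomised, but its outputs must be correct. Let $T$ be the total number of reads in the $n$ steps.

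> **Theorem.** In either problem, let $X$ be uniformly random. Let $Y$ be either the sparse multiplier, or uniformly random and independent of $X$. Then for all $n,w\ge1$, every algorithm satisfies
> $$\mathbb E[T]\ \ge\ \frac{\delta n}{384\,w}\,\ln\frac n{16}.$$

Thus the amortised cost per step is $\Omega(\frac\delta w\log n)$, with an absolute constant. The bound also holds when the digits of $Y$ arrive online, since an algorithm that knows $Y$ can simulate their arrival. The theorem therefore contains all three lower bounds of [CJ11], namely its Theorems 3, 10 and 12.

## 2. Previous proofs, and what is new

Cook and Aanderaa [CA69] introduced overlap arguments for online multiplication. Paterson, Fischer and Meyer [PFM74] sharpened them to an $\Omega(n\log n)$ bound for multitape Turing machines, and analysed both the sparse and the random multiplier.

The cell-probe bounds are due to Clifford and Jalsenius [CJ11], who used the information transfer method of Pătraşcu and Demaine [PD06]. The journal version with Sach [CJS19] puts the two problems in a common framework, again based on conditional entropy and a tree of time intervals. These are the simplest earlier proofs I know.

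The contribution here is the proof. It differs from that of [CJ11] as follows.

| Task | In [CJ11] | Here |
|---|---|---|
| Obtain the factor $\log n$ | A tree over time, with reads assigned to lowest common ancestors | A telescoping sum and the harmonic series (Lemma 1) |
| Show that many cells are read | An encoder and decoder, with upper and lower bounds on conditional entropy | Pigeonhole (Lemma 2) |
| Say which multipliers are hard | Recovery numbers for convolution, retrorse numbers for multiplication | One congruence for both |
| Show that the multipliers are hard | A matrix computation, the count of nonsingular Toeplitz matrices [Day60, KL96], and two lemmas quoted from [PFM74] | Size comparisons and union bounds (Lemma 3) |

The arithmetic becomes easy because we compare $k$ inputs with the next $3k$ outputs, rather than the next $k$. With this slack the outputs determine the inputs exactly, and crude estimates prove it.

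The proof also needs none of the side conditions used in [CJ11]. Neither $n$ nor $\delta$ has to be a power of two, $q$ need not be prime for random convolution, and no term of order $n$ independent of $\delta/w$ is subtracted from the bound.

**Borrowed ideas.** Studying the cells written in one interval and read in the next is the idea of [CA69, PD06], and we keep it. Comparing two runs that have the same record follows Hennie's crossing-sequence arguments [Hen65]. The sparse integer multiplier, and the use of its long gaps, come from [PFM74]. The union bounds are versions of the usual collision estimates for multiplicative and Toeplitz hashing [DHKP97, MNT93]. Other ways of avoiding the tree appear in [CJS15, HKKS19], but I have not seen the weighting of Lemma 1 used for this purpose.

## 3. The proof

By fixing the random bits and averaging at the end, we may assume that the algorithm is deterministic.

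A *window* is a pair of integers $(c,k)$ with $k\ge1$ and $k\le c\le n-3k$. Its left and right parts are the intervals of steps
$$L=[c-k,\ c),\qquad R=[c,\ c+3k).$$
Let $N(c,k)$ count the reads made during $R$ for which the most recent write to that cell was made during $L$.

### Each read has bounded total weight

**Lemma 1.** *In every run,*
$$\sum_{\text{windows }(c,k)}\frac{N(c,k)}{k(k+1)}\ \le\ 4T.$$

*Proof.* Consider a read at step $t$ of a cell last written at step $t-a$, where $a\ge1$. No other kind of read is counted. It is counted in $N(c,k)$ only if $t-a<c\le t$ and $4k>a$. There are at most $a$ such values of $c$, so the read contributes at most
$$a\sum_{k>a/4}\Big(\frac1k-\frac1{k+1}\Big)\ \le\ a\cdot\frac4a\ =\ 4.\qquad\blacksquare$$

### Each window needs many reads

Given $k$, call a ring element *short* if it is a difference of two elements with at most $k$ digits. So a short integer has absolute value less than $q^k$, and a short polynomial has degree less than $k$. Call $Y$ *$k$-good* if
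$$dY\equiv e\pmod{b^{4k}}\tag{$*$}$$
has no solution with $d,e$ short and $d\neq0$.

**Lemma 2.** *If $Y$ is $k$-good, then every window $(c,k)$ has $\mathbb E_X[N(c,k)]\ge\dfrac{\delta k}{24w}$.*

*Proof.* Fix the digits of $X$ outside $L$. This leaves $q^k$ equally likely inputs, and we consider only these.

*Different inputs give different outputs during $R$.* Put $i=c-k$. Two different inputs satisfy $X-X'=b^id$ with $d$ short and nonzero. In particular, $XY$ and $X'Y$ have the same digits below position $i$. If they also had the same digits in $R$, their lowest $i+4k$ digits could differ only in $L$. Then $b^idY\equiv b^ie\pmod{b^{i+4k}}$ for some short $e$. Cancelling $b^i$ gives $(*)$, a contradiction.

Define the *record* of an input to be the set of pairs (address, value read) over the reads counted by $N(c,k)$. Each pair gives the contents of a cell at the end of $L$.

*Inputs with the same record give the same outputs during $R$.* The two runs receive the same digits during $R$, so they act identically there as long as their reads return the same values. Suppose they have agreed so far in $R$ and now read some cell.

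- If the cell was written earlier in $R$, both runs wrote the same value.
- Otherwise, if either run wrote it during $L$, the cell appears in the common record, which gives its value in both runs.
- Otherwise it is unchanged since the start of $L$, when the two memories were equal.

So this read agrees too, and the claim follows by induction.

Hence the $q^k$ inputs have distinct records. There are at most $4^w$ possible pairs, so for any real $s\ge0$ at most $(4^w+1)^{\lfloor s\rfloor}\le 8^{ws}$ records have size at most $s$. For $s=\delta k/(6w)$ this bound equals $q^{k/2}$. Since $N(c,k)$ is at least the size of the record,
$$\Pr[N(c,k)>s]\ \ge\ 1-q^{-k/2}\ \ge\ 1-2^{-1/2}\ >\ \tfrac14 .$$
The expectation is therefore at least $s/4$. $\blacksquare$

### The multipliers are good

**Lemma 3.** *Let $1\le k\le n/4$. In either ring, $K$ is $k$-good, and a uniformly random $Y$ is $k$-good with probability at least $1/2$.*

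*Proof.* Throughout, $d$ and $e$ are short and $d\ne0$. For integers we may assume $d>0$, by negating both.

*Sparse polynomial.* Let $p$ be the power of two with $k<p\le2k$. The remainder $y=K\bmod\xi^{2p}$ is monic of degree $p$. Hence
$$p\le\deg(dy-e)<2p.$$
So $(*)$ fails even modulo $\xi^{2p}$, which divides $\xi^{4k}$.

*Sparse integer.* Let $p$ be the power of two with $\delta k<p\le2\delta k$. The remainder $y=K\bmod2^{2p}$ satisfies $|e|<2^p\le y<2^{p+1}$. Hence
$$0<dy-e<(d+1)y<2^{\delta k+p+1}\le2^{2p}.$$
So $(*)$ fails even modulo $2^{2p}$, which divides $q^{4k}$.

*Random integer.* Put $Q=q^k$, so that $Y$ is uniform modulo $Q^4$. For given $d$ and $e$, at most $\gcd(d,Q^4)\le d$ residues $Y$ satisfy $(*)$. There are fewer than $2Q$ choices of $e$, so the number of bad residues is at most
$$2Q\sum_{d=1}^{Q-1}d<Q^3.$$
The failure probability is thus less than $1/Q\le1/2$.

*Random polynomial.* Here $(*)$ says that coefficients $k,\dots,4k-1$ of $dY$ vanish. Multiplying $(*)$ by a suitable integer, we may assume that $d$ has prime additive order $r$. (If $q$ is prime this is automatic, with $r=q$.) The coefficients of such a $d$ lie in the subgroup of order $r$ of $\mathbb Z/q\mathbb Z$, so there are fewer than $r^k$ choices of $d$.

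Fix one, and let $d_j$ be its lowest nonzero coefficient. For $k\le m<4k$, coefficient $m$ of $dY$ is $d_jy_{m-j}$ plus terms involving only earlier digits of $Y$. Given those earlier digits, $d_jy_{m-j}$ is uniform on $r$ values. So all $3k$ coefficients vanish with probability at most $r^{-3k}$. The failure probability is therefore at most
$$\sum_{r\text{ prime}}r^{-2k}\ <\ \frac14+\sum_{m=3,5,7,\dots}\frac1{m^2-1}\ =\ \frac12.\qquad\blacksquare$$

### Proof of the theorem

We may assume $n\ge16$, since otherwise the bound is negative. By Lemmas 2 and 3, every window has $\mathbb E[N(c,k)]\ge\delta k/(48w)$. For each $k\le n/8$ there are $n-4k+1>n/2$ windows. Lemma 1 now gives
$$4\,\mathbb E[T]\ \ge\ \sum_{k=1}^{\lfloor n/8\rfloor}\frac n2\cdot\frac{\delta k}{48w}\cdot\frac1{k(k+1)}\ =\ \frac{\delta n}{96w}\sum_{k=1}^{\lfloor n/8\rfloor}\frac1{k+1}\ \ge\ \frac{\delta n}{96w}\ln\frac n{16}.\qquad\blacksquare$$

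## 4. The known matching upper bound

Tightness is derived in [CJ11] from the offline-to-online reductions of [FS74, CEPP11]. For completeness we recall the standard construction, for which no novelty is claimed. It assumes that the memory can hold $O(n)$ digits, and it works even if $Y$ arrives online.

Number digits and steps from $1$, so that $x_iy_j$ contributes at position $i+j-1$. Partition the pairs $(i,j)$ into the squares
$$[g\ell,(g+1)\ell)\times[h\ell,(h+1)\ell),\qquad \ell\text{ a power of two},\quad\min(g,h)=1.$$
All digits of such a square have arrived by step $(g+h)\ell-1$, which is also the lowest position to which the square contributes. At that step, read its two blocks of digits, multiply them, and add the product to an accumulator. End each step by outputting the accumulator's digit at that position.

With digits packed into cells, a square costs $O(1+\delta\ell/w)$ probes. Long carries amortise as in a counter: a carry zeroes the cells it passes through, and this is charged to the writes that made them nonzero. At most $2n/\ell$ squares of side $\ell$ are processed, so the total is $O(n+\frac\delta wn\log n)$. This matches the theorem whenever $\delta\log n=\Omega(w)$.

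## References

- [CA69] S. A. Cook and S. O. Aanderaa. On the minimum computation time of functions. *Trans. Amer. Math. Soc.* 142, 1969.
- [CEPP11] R. Clifford, K. Efremenko, B. Porat and E. Porat. A black box for online approximate pattern matching. *Information and Computation* 209, 2011.
- [CJ11] R. Clifford and M. Jalsenius. Tight cell-probe bounds for online integer multiplication and convolution. arXiv:1101.0768. Preliminary version in ICALP 2011.
- [CJS15] R. Clifford, M. Jalsenius and B. Sach. The complexity of computation in bit streams. arXiv:1504.00834.
- [CJS19] R. Clifford, M. Jalsenius and B. Sach. Time bounds for streaming problems. *Theory of Computing* 15(2):1–31, 2019. arXiv:1412.6935.
- [Day60] D. E. Daykin. Distribution of bordered persymmetric matrices in a finite field. *J. Reine Angew. Math.* 203, 1960.
- [DHKP97] M. Dietzfelbinger, T. Hagerup, J. Katajainen and M. Penttonen. A reliable randomized algorithm for the closest-pair problem. *J. Algorithms* 25, 1997.
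- [FS74] M. J. Fischer and L. J. Stockmeyer. Fast on-line integer multiplication. *J. Comput. System Sci.* 9, 1974.
- [Hen65] F. C. Hennie. One-tape, off-line Turing machine computations. *Information and Control* 8, 1965.
- [HKKS19] P. Hubáček, M. Koucký, K. Král and V. Slívová. Stronger lower bounds for online ORAM. arXiv:1903.03385.
- [KL96] E. Kaltofen and A. Lobo. On rank properties of Toeplitz matrices over finite fields. ISSAC 1996.
- [MNT93] Y. Mansour, N. Nisan and P. Tiwari. The computational complexity of universal hashing. *Theoret. Comput. Sci.* 107, 1993.
- [PD06] M. Pătraşcu and E. D. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM J. Comput.* 35(4), 2006.
- [PFM74] M. S. Paterson, M. J. Fischer and A. R. Meyer. An improved overlap argument for on-line multiplication. MIT Project MAC Technical Memo 40, 1974.
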